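\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Gradient Estimates for Degenerate Nonlinear Diffusion Semigroups: A Rank-One Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the semigroup of an SDE driven by a possibly degenerate $G$-Brownian motion maps bounded functions to Lipschitz functions at the rate $t^{-1/2}$. If the covariance set $\Gamma$ is semialgebraic, this happens exactly when, for every $\gamma\in\Gamma$, the rank-one directions of the closed cone obtained by projecting $\Gamma$ on $\ker\gamma$ span $\ker\gamma$, uniformly in $\gamma$. The same condition characterizes the interior gradient estimate for $G(D^2u)=0$. For finitely many controls it is a test on the ranges of the diffusion matrices. The proof uses a non-Markovian coupling which waits for the optimal covariance to return near an earlier value.
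\end{abstract}

\textbf{MSC-classification}: 35K55, 35J70, 60H10, 60J60

\section{Introduction}

If two copies of a diffusion started at $x$ and $y$ can be made to meet with probability $1-O(|x-y|)$, then its semigroup turns bounded functions into Lipschitz ones. The reflection coupling of \cite{LR86} and the coupling by change of measure of \cite{Wang11} are standard ways to arrange this. The doubling of variables of \cite{IL90} is their analytic counterpart, see \cite{PP13}.

Peng's $G$-expectation \cite{P10} attaches to a compact convex set $\Gamma$ of covariance matrices a sublinear semigroup $P_t$, which solves a Bellman equation. Song \cite{Song14} adapted Wang's coupling to this setting and proved
\begin{equation}\label{GE}
|P_tf(x)-P_tf(y)|\le \frac{C\|f\|_\infty}{\sqrt{t\wedge1}}\,|x-y|
\end{equation}
when every matrix of $\Gamma$ is positive definite. Later work treats Harnack inequalities \cite{Yang19}, Hamiltonian systems \cite{HY18} and the strong Feller property \cite{CN22}, again for nondegenerate driving noise.

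It is natural to ask for which $\Gamma$ the estimate (\ref{GE}) holds. In the linear case the covariance must be invertible. In the nonlinear case, as we shall see, the presence of an invertible matrix in $\Gamma$ is neither necessary nor sufficient. The closest earlier results concern elliptic equations with a large symmetry group. They include the H\"older estimates for subsolutions in \cite{HL14}, the estimates for weighted sums of eigenvalues of the Hessian in \cite{BGI18,FV20,BHPR23}, and the recent characterization by Caneti and Ferrari \cite{CF26} of the weights for which solutions are Lipschitz. For general degenerate Bellman equations, regularity is usually inherited from smooth data, as in \cite{K80,Zhou13}.

Here we answer the question for every semialgebraic $\Gamma$, with no symmetry assumption. This class contains the convex hulls of finite sets and of orbits of compact matrix groups, and all sets defined by linear matrix inequalities. Our main results are Theorem \ref{main1} and Theorem \ref{main2}. For such $\Gamma$ they show that the following are equivalent:
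\begin{itemize}
\item the estimate (\ref{GE}) for one, or for all, SDEs with Lipschitz coefficients and uniformly invertible diffusion coefficient;
\item the interior gradient estimate for $G(D^2u)=0$;
\item the rank-one condition (\textbf{R}) of Section 3.
\end{itemize}
For example, consider $\partial_tu=\frac12\max_{i\le n}\tr[\gamma_iD^2u]$, and let $V_i$ be the range of $\gamma_i$. Then (\ref{GE}) holds if and only if, for each $i$, the spaces $V_j$ with $\dim(V_i+V_j)\le\dim V_i+1$ span $\R^d$.

The difficulty is that the directions in which one process can be moved relative to the other depend on the current optimal control. There may be no direction common to all controls (Remark \ref{cycle}). In Section 3 we therefore read the control at a random time, select a basis adapted to it, and act only when the control is again close to that value. The return times preserve Lebesgue measure, so the waiting costs little. In Section 4 we prove necessity for arbitrary $\Gamma$ by an explicit barrier. We also show that without a tameness assumption (\textbf{R}) is not sufficient; we do not obtain an exact criterion in that generality.

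Three devices are borrowed. Small rotations of the driving Brownian motion occur in Krylov's method of quasiderivatives \cite{K04}. Successive splitting of a point mass along prescribed directions is the construction of laminates \cite{M99}. Our estimate of return times is a form of Kac's lemma.

\section{Some Definitions and Notations}

Let $\Gamma$ be a nonempty compact convex set of positive semidefinite $d\times d$ matrices, and set $G(A)=\frac12\max_{\gamma\in\Gamma}\tr[\gamma A]$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $U_r$ for the open ball of radius $r$ about $0$, and $C_{b,Lip}$ for the bounded Lipschitz functions on $\R^d$.

\begin{definition}
A continuous $\R^d$-valued martingale $B$ with $B_0=0$, on any filtered probability space, is \emph{admissible} if $\langle B\rangle_t=\int_0^t\gamma_sds$ for a progressively measurable process $\gamma$ with values in $\Gamma$.
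\end{definition}

Let $\sigma:\R^d\to\R^{d\times d}$ be bounded and Lipschitz, and let $b:\R^d\to\R^d$ be Lipschitz. Consider
\begin{equation}\label{SDE}
dX_t=\sigma(X_t)dB_t+b(X_t)dt,\qquad X_0=x.
\end{equation}
For bounded Borel $f$ set $P_tf(x)=\sup E[f(X_t)]$, the supremum being over all admissible $B$. For $f\in C_{b,Lip}$ this is the $G$-expectation of $f(X_t)$ when $B$ is a $G$-Brownian motion, see \cite{DHP11} and \cite[Remark 3.6]{DNS12}. The following standard facts require no nondegeneracy.

\begin{description}
\item[F1.] (\cite{P10,FS06}) $P_t$ is a semigroup on $C_{b,Lip}$, and the Lipschitz constant of $P_tf$ is bounded for $t\le1$. For bounded uniformly continuous $f$, the function $u(t,x)=P_tf(x)$ is the unique bounded continuous viscosity solution of
\[\partial_tu=G(\sigma^\top D^2u\,\sigma)+b\cdot Du,\qquad u(0,\cdot)=f.\]
\item[F2.] The set $\mathcal K_t(x)$ of all possible laws of $X_t$ is convex and weakly compact. Indeed, the laws of admissible martingales form such a set \cite{DNS12}, and solutions of (\ref{SDE}) are stable under weak convergence of the driver \cite{KP91}.
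\item[F3.] (Dynamic programming.) Let $g\in C_{b,Lip}$ and $u(t,x)=P_{1-t}g(x)$. Let $S\le S'\le1$ be stopping times, and let $Y$ solve the SDE after time $S$ with an admissible driver. Then $E[u(S',Y_{S'})|\F_S]\le u(S,Y_S)$.
\end{description}
By F2 the supremum defining $P_1g(x)$ is attained. By F3, $u(t,X_t)$ is then a martingale for the optimal $X$.

A set is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. A map is semialgebraic if its graph is. We use the following facts from \cite{BCR98,vdD98}.

\begin{description}
\item[S1.] Maxima and minima of semialgebraic functions over semialgebraic sets are semialgebraic functions of the parameters. A semialgebraic family of nonempty sets has a semialgebraic, hence Borel, selection.
\item[S2.] A semialgebraic function of $K\ge1$ which tends to $0$ as $K\to\infty$ is $O(K^{-\eta})$ for some $\eta>0$.
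\item[S3.] The members of a semialgebraic family of sets have a bounded number of connected components.
\end{description}

\section{Gradient Estimates for Degenerate Semigroups}

For $\gamma\in\Gamma$ let $N_\gamma=\ker\gamma$, and let $\pi_\gamma$ be the orthogonal projection on $N_\gamma$. Set
\[
\mathcal C_\gamma=\overline{\{\lambda\,\pi_\gamma\kappa\pi_\gamma:\ \lambda\ge0,\ \kappa\in\Gamma\}},\qquad
\mathcal R_\gamma=\{v\in N_\gamma:\ |v|=1,\ vv^\top\in\mathcal C_\gamma\}.
\]

\medskip\noindent Hypothesis (\textbf{R}). There is $c\in(0,1]$ such that, for every $\gamma\in\Gamma$ and every unit vector $\xi\in N_\gamma$, some $v\in\mathcal R_\gamma$ satisfies $|\xi\cdot v|\ge c$.

\medskip\noindent Hypothesis (\textbf{C}). The matrix $\sigma(x)$ is invertible. A constant $L$ bounds $|\sigma|$, $|\sigma^{-1}|$ and the Lipschitz constants of $\sigma$ and $b$.

\medskip
The theorem of this section is the following.

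\begin{theorem}\label{main1}
Let $\Gamma$ be semialgebraic and satisfy (\textbf{R}).

(i) Under (\textbf{C}), the estimate (\ref{GE}) holds for all bounded Borel $f$, all $t>0$ and all $x,y\in\R^d$, with $C$ depending only on $\Gamma$ and $L$.

(ii) There is $C$, depending only on $\Gamma$, such that every bounded continuous viscosity solution of $G(D^2u)=0$ in $U_1$ satisfies
\begin{equation}\label{IE}
|u(x)-u(y)|\le C\|u\|_\infty|x-y|,\qquad x,y\in U_{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Semialgebraicity and (\textbf{R}) are used only in Lemma \ref{frames}. The theorem holds for any $\Gamma$ satisfying the conclusion of that lemma. If all matrices in $\Gamma$ are invertible, one can take $F_k=I$ there. This recovers \cite[Theorem 4.1]{Song14}, though without its explicit constant.
\end{remark}

The next two corollaries also use the converse, Theorem \ref{main2}. In both we assume (\textbf{C}).

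\begin{corollary}\label{finite}
Let $\Gamma$ be the convex hull of $\gamma_1,\dots,\gamma_n$, and let $V_i$ be the range of $\gamma_i$. Each of (\ref{GE}) and (\ref{IE}) holds if and only if, for every $i$, the spaces $V_j$ with $\dim(V_i+V_j)\le\dim V_i+1$ span $\R^d$.
\end{corollary}

\begin{proof}
The cone $\mathcal C_\gamma$ is generated by the matrices $\pi_\gamma\gamma_j\pi_\gamma$. So $\mathcal R_\gamma$ consists of the unit vectors of those spaces $\pi_\gamma V_j$ which are lines. The stated condition thus says that $\mathcal R_{\gamma_i}$ spans $N_{\gamma_i}$ for each $i$. Any $\gamma\in\Gamma$ has $N_\gamma\subset N_{\gamma_i}$ for some $i$, and by projection $\mathcal R_\gamma$ then spans $N_\gamma$. Only finitely many spaces $N_\gamma$ occur, so $c$ can be chosen uniformly.
\end{proof}

\begin{corollary}
Let $\Gamma$ be semialgebraic and invariant under orthogonal conjugation. If $0\notin\Gamma$, then (\ref{GE}) and (\ref{IE}) hold. If $0\in\Gamma$, each holds if and only if the closed cone generated by $\Gamma$ contains a matrix of rank one.
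\end{corollary}

\begin{proof}
Let $\gamma\ne0$ and let $v\in N_\gamma$ be a unit vector. Conjugate $\gamma$ by the reflection exchanging $v$ with a unit eigenvector of positive eigenvalue. This gives $\kappa\in\Gamma$ with $\pi_\gamma\kappa\pi_\gamma$ a positive multiple of $vv^\top$. Hence $\mathcal R_\gamma$ is the unit sphere of $N_\gamma$. Finally, $\mathcal R_0$ is either empty or the whole sphere.
\end{proof}

For truncated Laplacians, (\ref{IE}) is already contained in \cite{CF26}.

\begin{remark}\label{cycle}
(i) In the plane, (\ref{GE}) holds for the convex hull of $I$ and $e_1e_1^\top$. It fails for the convex hull of $I$, $e_1e_1^\top$ and $0$.

(ii) Let $n\ge4$, and take $w_1,\dots,w_n\in\R^4$, any four of them linearly independent. Let $\gamma_i$ have range $V_i=\mathrm{span}(w_i,w_{i+1})$, with indices modulo $n$. Every $\gamma_i$ has rank two, yet (\ref{GE}) holds. It fails as soon as one $\gamma_i$ is deleted.

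At the control $\gamma_i$, the directions $v$ with $\pi_{\gamma_i}vv^\top\pi_{\gamma_i}\in\mathcal C_{\gamma_i}$ form the two hyperplanes $V_{i-1}+V_i$ and $V_i+V_{i+1}$. For $n=16$ and generic $w_i$, no direction has this property for all four of $i=4,8,12,16$.
\end{remark}

\subsection{Choice of the Directions}

For $\gamma\in\Gamma$, a unit vector $v$ and $K\ge1$, set
\begin{equation}\label{defect}
e(\gamma,v,K)=\min\big|\gamma^{1/2}H+\lambda\kappa^{1/2}-vw^\top\big|.
\end{equation}
The minimum is over $H\in\R^{d\times d}$ with $|H|\le K$, over $\lambda\in[0,K]$, $\kappa\in\Gamma$, and unit vectors $w$. The function $e$ is continuous in $(\gamma,v)$ and nonincreasing in $K$. The first lemma shows that the matrices $\gamma^{1/2}H+\lambda\kappa^{1/2}$ are admissible first-order perturbations of the noise.

\begin{lemma}\label{rotation}
Let $\gamma,\kappa\in\Gamma$, $|H|\le K$, $0\le\lambda\le K$ and $0<h\le1/K$. Define the $d\times2d$ matrix
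\[
(a,a')=\big(\sqrt{1-h^2\lambda^2}\,\gamma^{1/2},\ h\lambda\kappa^{1/2}\big)\,
\exp\left\{h\begin{pmatrix}0&H\\-H^\top&0\end{pmatrix}\right\}.
\]
Then $aa^\top+a'a'^\top\in\Gamma$ and, with $C$ depending only on $\Gamma$,
\[
|a-\gamma^{1/2}|+|a'-h(\gamma^{1/2}H+\lambda\kappa^{1/2})|\le Ch^2K^2 .
\]
\end{lemma}

\begin{proof}
The exponential is orthogonal, so $aa^\top+a'a'^\top=(1-h^2\lambda^2)\gamma+h^2\lambda^2\kappa$. The estimate follows by expanding to first order in $h$.
\end{proof}

\begin{lemma}\label{frames}
Let $\Gamma$ be semialgebraic and satisfy (\textbf{R}). There are $\eta\in(0,1]$, $L_0<\infty$ and Borel maps $F_k:\Gamma\to\R^{d\times d}$, $k\ge1$, with unit columns $v_{k,1},\dots,v_{k,d}$, such that for all $\gamma,k,i$,
\begin{gather*}
|F_k(\gamma)^{-1}|\le L_0,\qquad e\big(\gamma,v_{k,i}(\gamma),2^k\big)\le L_02^{-\eta k},\\
\sum_{k\ge1}|F_{k+1}(\gamma)-F_k(\gamma)|\le L_0 .
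\end{gather*}
\end{lemma}

\begin{proof}
Fix $\gamma$ and write $\pi=\pi_\gamma$. If $v$ is in the range of $\gamma$, then $e(\gamma,v,K)=0$ for large $K$. If $v\in\mathcal R_\gamma$, choose $\lambda_n,\kappa_n$ with $\lambda_n^2\pi\kappa_n\pi\to vv^\top$. Along a subsequence, $\lambda_n\pi\kappa_n^{1/2}$ converges to a matrix $A$ with $AA^\top=vv^\top$. Thus $A=vw^\top$ with $|w|=1$. Choose $H_n$ with $\gamma^{1/2}H_n=-\lambda_n(I-\pi)\kappa_n^{1/2}$. Then $\gamma^{1/2}H_n+\lambda_n\kappa_n^{1/2}\to vw^\top$, so $e(\gamma,v,K)\to0$ as $K\to\infty$.

By (\textbf{R}) we can pick a basis of $N_\gamma$ from $\mathcal R_\gamma$, each vector at distance at least $c$ from the span of the preceding ones. Add an orthonormal basis of the range of $\gamma$. The resulting matrix belongs to the compact semialgebraic set
\[\mathcal M=\{F=(v_1,\dots,v_d):\ |v_i|=1,\ |\det F|\ge c^d\}.\]
Therefore
\[e_*(\gamma,K):=\min_{F\in\mathcal M}\max_ie(\gamma,v_i,K)\]
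decreases to $0$ for each $\gamma$. It is continuous in $\gamma$, so by Dini's theorem $\max_\gamma e_*(\gamma,K)\to0$. By S1 and S2 this maximum is at most $CK^{-\eta}$ for all $K\ge1$, for some $\eta\in(0,1]$.

Let $F(\gamma,K)$ be a semialgebraic choice of minimizer, and put $F_k(\gamma)=F(\gamma,2^k)$. The first two bounds follow. For the third, let $\phi(\gamma,K)\in[-1,1]$ be an entry of $F$. By S3, the set $\{K:\phi(\gamma,K)>y\}$ has at most $n_0$ components, with $n_0$ independent of $\gamma$ and $y$. Hence the sequence $1_{\{\phi(\gamma,2^k)>y\}}$ changes value at most $2n_0$ times. Integrating over $y\in[-1,1]$ gives $\sum_k|\phi(\gamma,2^{k+1})-\phi(\gamma,2^k)|\le4n_0$.
\end{proof}

\subsection{Construction of the Coupling}

Both parts of Theorem \ref{main1} will follow from one estimate. It contains the Lipschitz constant itself, with a small factor.

\begin{proposition}\label{core}
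Assume the conclusion of Lemma \ref{frames}. Let $L$ bound $|\sigma|$ and the Lipschitz constants of $\sigma,b$. Let $x_0\in\R^d$. Suppose that either $O=\R^d$, or $O=x_0+U_1$ and $b=0$, and that $|\sigma^{-1}|\le L$ on $O$. Let $g\in C_{b,Lip}$ and $u(t,x)=P_{1-t}g(x)$, and let $M$ satisfy
\begin{equation}\label{apriori}
|u(t,x)-u(t,y)|\le M|x-y|\quad\text{for }t\in[0,1],\ \mathrm{dist}(x,O)\le1,\ y\in\R^d .
\end{equation}
For every $\eps>0$ there is $C_\eps$, depending only on $\eps,\Gamma,L$, such that
\[u(0,x_0)-u(0,x_0+z)\le(C_\eps\|g\|_\infty+\eps M)|z|,\qquad z\in\R^d.\]
\end{proposition}

The proof occupies this subsection and the next. Throughout it, $C$ denotes constants depending only on $\Gamma$ and $L$.

Let $X$ be an optimal process for $P_1g(x_0)$. After enlarging the space, its driver is $B=\int\gamma_t^{1/2}dW_t$ for a Brownian motion $W$. Set
\[q_t(\zeta)=u(t,X_t)-u(t,X_t+\zeta).\]
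We must bound $q_0(z)$. Note that $q_t(0)=0$.

Fix $t_0\in(0,1)$ and an integer $m\ge1$, both to be chosen at the end. Let $T$ be the minimum of $t_0$ and the exit time of $X$ from $O$. Let $\bar s$ be uniform on $[0,t_0]$ and independent of everything above, and include it in $\F_0$. The process $u(t,X_t)$ is a martingale in the resulting filtration $(\F_t)$. Put
\[S_0=\bar s\wedge T,\qquad \Omega_0=\{S_0<T\},\qquad \bar\gamma=\gamma_{S_0},\qquad\bar\sigma=\sigma(X_{S_0}).\]

On $\Omega_0$ the vectors $p_{k,i}=\bar\sigma v_{k,i}(\bar\gamma)$, $i\le d$, form a basis. Let $\|\zeta\|_k$ be the sum of the absolute values of the coordinates of $\zeta$ in this basis. By Lemma \ref{frames} there is a deterministic $C_1\ge1$ with
\begin{equation}\label{norms}
\begin{split}
&C_1^{-1}|\zeta|\le\|\zeta\|_k\le C_1|\zeta|,\\
&\|\zeta\|_{k-1}\le\big(1+C|F_k(\bar\gamma)-F_{k-1}(\bar\gamma)|\big)\|\zeta\|_k .
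\end{split}
\end{equation}
Set
\[r_k=\rho^k,\qquad \rho=\min\{2^{-4d^2-3},\ (dC_1^2)^{-1}\}.\]
Then $dC_1r_k\le1$. We may assume $0<C_1|z|\le r_m$, since otherwise $q_0(z)\le2C_1\|g\|_\infty|z|/r_m$. Let $n\ge m$ be the largest integer with $C_1|z|\le r_n$.

The coupling consists of $J=d(n-m+1)$ \emph{moves}. There are $d$ moves at level $n$, then $d$ at level $n-1$, and so on down to level $m$. We write $k(j)$ for the level of move $j$. The $i$-th move of level $k$ acts in the direction $p_{k,i}$.

\subsubsection{Return times}

The process $\Theta_t=(\gamma_t^{1/2},\sigma(X_t))$ takes values in a fixed bounded subset of $\R^{2d^2}$. Call the half-open dyadic cubes of side $4^{-k}$ the cubes of level $k$. They are nested, and the number $n_k$ of them meeting this bounded set satisfies $n_kr_k\le C8^{-k}$. Let
\[A_k=\{t<T:\ \Theta_t\text{ and }\Theta_{S_0}\text{ lie in the same cube of level }k\}.\]
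With $k=k(j)$, define stopping times and events by
\begin{align*}
S_j&=T\wedge\inf\{t\ge S_{j-1}:\ \Leb(A_k\cap[S_{j-1},t])=r_k\},\\
\mathcal N_j&=\Omega_0\cap\{\Leb(A_k\cap[S_{j-1},T])<r_k\}.
\end{align*}
Thus $\mathcal N_j$ is the event that move $j$ runs out of time. On it $S_j=T$, so $\mathcal N_j\subset\mathcal N_{j+1}$. Put $\mathcal N_0=\emptyset$.

\begin{lemma}\label{return}
With $k=k(j)$, we have $P(\mathcal N_j)\le C8^{-k}/t_0$ and $E[S_j-S_{j-1}]\le C8^{-k}$.
\end{lemma}

\begin{proof}
Condition on the paths of $X$ and $\gamma$, so that only $\bar s$ is random. For a cube $Q$ of level $k$ let
\[A=\{t<T:\Theta_t\in Q\},\qquad \varphi(t)=\Leb(A\cap[0,t]).\]
The map $\varphi$ carries Lebesgue measure on $A$ to Lebesgue measure on $[0,\Leb(A)]$. Its inverse $\varphi^{-1}(y)=\inf\{t:\varphi(t)\ge y\}$ carries it back. The map $s\mapsto\varphi^{-1}(\varphi(s)+r_k)$ is defined on $A$ outside a set $A'$ of measure at most $r_k$. It carries Lebesgue measure on $A\setminus A'$ to Lebesgue measure on $\{t\in A:\varphi(t)>r_k\}$. In particular,
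\[\int_{A\setminus A'}\big(\varphi^{-1}(\varphi(s)+r_k)-s\big)\,ds\le\int_{A'}s\,ds\le r_kt_0 .\]

Combining these maps over all cubes gives a map $\Sigma_k$, defined on $[0,T)$ outside a set of measure at most $n_kr_k$. The image of Lebesgue measure under $\Sigma_k$ is at most Lebesgue measure. For almost every $s$, $\Theta_{\Sigma_k(s)}$ lies in the same cube of level $k$ as $\Theta_s$. Moreover $\int(\Sigma_k(s)-s)\,ds\le n_kr_kt_0$.

We claim that on $\Omega_0\setminus\mathcal N_j$ the law of $S_j$ is at most $dt/t_0$, and that $\Theta_{S_j}$ lies almost surely in the same cube of level $k(j)$ as $\Theta_{S_0}$. This is clear for $j=0$, with any level. Assume it for $j-1$ and put $k=k(j)$. Since levels do not increase, $\Theta_{S_{j-1}}$ and $\Theta_{S_0}$ lie in the same cube of level $k$. So, almost surely on $\Omega_0\setminus\mathcal N_{j-1}$, we have $S_j=\Sigma_k(S_{j-1})$ when this is defined, and $\mathcal N_j$ occurs otherwise. The claim follows for $j$. The same argument gives
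\begin{align*}
P(\mathcal N_j\setminus\mathcal N_{j-1})&\le n_kr_k/t_0,\\
E[S_j-S_{j-1}]&\le n_kr_k+t_0P(\mathcal N_j\setminus\mathcal N_{j-1}).
\end{align*}
Summing the first bound over the moves up to $j$, whose levels are at least $k$, completes the proof.
\end{proof}

\subsubsection{One move}

Fix a move $j$, the $i$-th of its level $k$. Write $S=S_{j-1}$, $S'=S_j$, $r=r_k$, $p=p_{k,i}$ and $K=2^k$. Set
\[\mathcal E_j=K^{-\eta/2}+E[S'-S\,|\,\F_S]^{1/2}+P(\mathcal N_j\,|\,\F_S).\]

\begin{lemma}\label{move}
Let $\zeta\in\R^d$ and $\alpha_-\le0\le\alpha_+$ be $\F_{S_0}$-measurable, with $\alpha_+-\alpha_-=r$ and $|\zeta+\alpha_\pm p|\le dC_1r$. Then on $\Omega_0$,
\[
q_S(\zeta)\le E\Big[\frac{\alpha_+}{r}\,q_{S'}(\zeta+\alpha_-p)+\frac{|\alpha_-|}{r}\,q_{S'}(\zeta+\alpha_+p)\,\Big|\,\F_S\Big]+CMr\,\mathcal E_j .
\]
\end{lemma}

\begin{proof}
Choose measurably a minimizer $(H,\lambda,\kappa,w)$ in (\ref{defect}) for $e(\bar\gamma,v_{k,i}(\bar\gamma),K)$. Put $h=(rK^\eta)^{1/2}$. Since $r\le K^{-7}$, we have $h\le K^{-3}$.

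Adjoin a $d$-dimensional Brownian motion $W'$ independent of $\F_1$. Let $\beta_t$ be the process $h\int_S^t1_{A_k}(s)\,w\cdot dW'_s$, stopped at $S'$ or on first hitting $\{\alpha_-,\alpha_+\}$. Call $t>S$ \emph{active} if $t\in A_k$ and $\beta$ has not yet been stopped. The active times have measure at most $r$.

At active times let $(a_t,a'_t)$ be the matrix of Lemma \ref{rotation} with $\gamma=\gamma_t$. At other times let it be $(\gamma_t^{1/2},0)$. Then $\tilde B=\int a\,dW+\int a'dW'$ is admissible. Let $Y$ solve the SDE driven by $\tilde B$ from $Y_S=X_S+\zeta$, and set
\[D_t=Y_t-X_t-\zeta-\beta_tp,\qquad S\le t\le S'.\]
Then $D_S=0$ and
\[
dD=\big[\sigma(X)(d\tilde B-dB)-p\,d\beta\big]+\big(\sigma(Y)-\sigma(X)\big)d\tilde B+\big(b(Y)-b(X)\big)dt .
\]

The bracket vanishes at inactive times. At active times $|\gamma_t^{1/2}-\bar\gamma^{1/2}|+|\sigma(X_t)-\bar\sigma|\le CK^{-2}$. By Lemmas \ref{rotation} and \ref{frames}, the integrands of the bracket against $dW$ and $dW'$ then satisfy
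\begin{align*}
|\sigma(X_t)(a_t-\gamma_t^{1/2})|+|\sigma(X_t)a'_t-hpw^\top|
&\le C(h^2K^2+hK^{-\eta}+hK^{-1})\\
&\le ChK^{-\eta}.
\end{align*}
So the total quadratic variation of the bracket is at most $Ch^2K^{-2\eta}r=Cr^2K^{-\eta}$. Also $|Y-X|\le|D|+Cr$. Gronwall's lemma, applied to $t\mapsto E[|D_{(t\vee S)\wedge S'}|^2|\F_S]$, gives
\[E[|D_{S'}|^2|\F_S]\le Cr^2\big(K^{-\eta}+E[S'-S|\F_S]\big).\]

Now $u(t,X_t)$ is a martingale, and F3 applies to $Y$. The point $X_{S'}+\zeta+\beta_{S'}p$ is within distance $1$ of $O$. Hence (\ref{apriori}) gives
\begin{align*}
q_S(\zeta)&\le E[u(S',X_{S'})-u(S',Y_{S'})|\F_S]\\
&\le E[q_{S'}(\zeta+\beta_{S'}p)|\F_S]+CMr\,\mathcal E_j .
\end{align*}

It remains to replace $\beta_{S'}$ by a two-point variable. The function $\alpha\mapsto q_{S'}(\zeta+\alpha p)$ is $\F_1$-measurable and $CM$-Lipschitz on $[\alpha_-,\alpha_+]$. Let $\ell$ be the affine function agreeing with it at the two endpoints. Then
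\[q_{S'}(\zeta+\beta_{S'}p)\le\ell(\beta_{S'})+CMr\,1_{\{\alpha_-<\beta_{S'}<\alpha_+\}}.\]
Given $\F_1$, $\beta$ is a stopped Brownian motion run with a deterministic clock. Thus $E[\ell(\beta_{S'})|\F_1]=\ell(0)$, which is the average in the statement. Outside $\mathcal N_j$ the clock can run up to $h^2r=r^2K^\eta$, while the mean exit time from the interval is $|\alpha_-|\alpha_+\le r^2$. So the indicator has conditional expectation at most $1_{\mathcal N_j}+K^{-\eta}$.
\end{proof}

\subsection{Estimates for the Coupling}

\begin{proof}[Proof of Proposition \ref{core}]
On $\Omega_0$ we construct finitely supported, $\F_{S_0}$-measurable probability measures $\mu_0=\delta_z,\mu_1,\dots,\mu_J$ on $\R^d$. Suppose that at the start of level $k$ all atoms satisfy $\|\zeta\|_k\le r_k$. This holds for $k=n$.

In the $i$-th move of this level, consider an atom $\zeta$ with $i$-th coordinate $y$ in the basis $(p_{k,i})_{i\le d}$. Split it into two atoms by replacing $y$ with
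\[0\ \text{ with weight }1-|y|/r_k,\qquad r_k\,\mathrm{sgn}\,y\ \text{ with weight }|y|/r_k,\]
where $\mathrm{sgn}\,0=1$. All coordinates remain in $[-r_k,r_k]$, so this is a splitting as in Lemma \ref{move}. It preserves the mean of $\|\cdot\|_k$, and mass at $0$ stays at $0$. At the end of the level each coordinate is $0$ or $\pm r_k$. Every nonzero atom then satisfies
\[r_k\le\|\zeta\|_k\le dr_k .\]
When $k>m$ it follows that $\|\zeta\|_{k-1}\le dC_1^2r_k\le r_{k-1}$, so the construction continues.

The mean of the current norm changes only when the basis changes. By (\ref{norms}) and the last bound of Lemma \ref{frames}, it never exceeds $C_1e^{CL_0}|z|$. Hence the mass outside $0$ at the end of level $k$ is at most $C|z|/r_k$. Since $r_{k+1}=\rho r_k$ and $C_1|z|>r_{n+1}$, we obtain
\begin{equation}\label{mass}
\mu_{j-1}(\R^d\setminus\{0\})\le C|z|/r_{k(j)},\qquad \mu_J(\R^d\setminus\{0\})\le C|z|/r_m .
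\end{equation}

Put $I_j=E[1_{\Omega_0}\int q_{S_j}d\mu_j]$. Apply Lemma \ref{move} to each nonzero atom of $\mu_{j-1}$; the atom at $0$ contributes nothing. By (\ref{mass}), Jensen's inequality and Lemma \ref{return}, with $k=k(j)$,
\[I_{j-1}\le I_j+CM|z|\big(2^{-\eta k/2}+8^{-k/2}+8^{-k}/t_0\big).\]
Also $I_J\le C\|g\|_\infty|z|/r_m$.

For the initial interval $[0,S_0]$, let $Y$ start at $x_0+z$ and be driven by $B$ itself. Then $E|Y_{S_0}-X_{S_0}-z|\le C\sqrt{t_0}\,|z|$. Moreover $P(\Omega_0^c)\le P(T<t_0)\le Ct_0$: this is trivial if $O=\R^d$, and follows from Doob's inequality in the other case. By F3 and (\ref{apriori}),
\[q_0(z)\le E[q_{S_0}(z)]+CM\sqrt{t_0}\,|z|\le I_0+CM\sqrt{t_0}\,|z| .\]
Altogether,
\[
\frac{q_0(z)}{|z|}\le\frac{C\|g\|_\infty}{r_m}+CM\Big(\sqrt{t_0}+\sum_{k\ge m}\big(2^{-\eta k/2}+8^{-k/2}+8^{-k}/t_0\big)\Big).
\]
Choose first $t_0$ and then $m$ so that the coefficient of $M$ is at most $\eps$.
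\end{proof}

\subsection{Proof of the Gradient Estimates}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) Let $f\in C_{b,Lip}$, and let $M(t)$ be the Lipschitz constant of $P_tf$. By F1, $\bar M=\sup_{t\le1}\sqrt t\,M(t)$ is finite. For $t\le1$ put $\ell=\sqrt{t/2}$. The rescaled coefficients $\sigma(\ell x)$, $\ell b(\ell x)$ satisfy (\textbf{C}) with the same $L$. Apply Proposition \ref{core} to them, with $O=\R^d$ and
\[u(s,x)=(P_{t-\ell^2s}f)(\ell x).\]
Condition (\ref{apriori}) holds with $M=\bar M$. Since $x_0$ and $z$ are arbitrary, $\ell M(t)\le C_\eps\|f\|_\infty+\eps\bar M$. Taking $\eps=1/4$ and the supremum over $t$ gives $\bar M\le C\|f\|_\infty$. For $t>1$ write $P_t=P_1P_{t-1}$. This proves (\ref{GE}) for $f\in C_{b,Lip}$.

Now fix $\mu\in\mathcal K_t(x)$. In the following formula $f$ ranges over $C_{b,Lip}$ with $\|f\|_\infty\le1$. By F2 and the minimax theorem,
\[
\min_{\nu\in\mathcal K_t(y)}\sup_f\int f\,d(\mu-\nu)=\sup_f\Big(\int f\,d\mu-P_tf(y)\Big)\le\frac{C|x-y|}{\sqrt{t\wedge1}} .
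\]
The inner supremum on the left is the total variation norm of $\mu-\nu$. So (\ref{GE}) extends to bounded Borel $f$.

(ii) Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $U_{3/4}$ and support in $U_{7/8}$. Let $P_t$ be the semigroup with $\sigma=\chi I$ and $b=0$. For $f\in C_{b,Lip}$ put
\[\delta(t,x)=\min\{\sqrt t,\ \tfrac34-|x|\},\qquad\bar M=\sup\delta(t,x)|DP_tf(x)|.\]
The supremum is over $t\in(0,1]$ and the points $x\in U_{3/4}$ at which $P_tf$ is differentiable. It is finite by F1.

Fix such $(t,x_1)$, and let $\ell=\delta(t,x_1)/6$. We have $\delta\ge3\ell$ on $[t-\ell^2,t]\times(x_1+U_{3\ell})$. So $(s,x)\mapsto P_{t-\ell^2s}f(x_1+\ell x)$ has spatial Lipschitz constant at most $\bar M/3$ on $U_3$. It therefore satisfies (\ref{apriori}) with $O=U_1$ and $M=\bar M/3+2\|f\|_\infty$. The rescaled diffusion coefficient equals $I$ on $U_1$, and Proposition \ref{core} gives
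\[\delta(t,x_1)|DP_tf(x_1)|\le6C_\eps\|f\|_\infty+6\eps\big(\bar M/3+2\|f\|_\infty\big).\]
With $\eps=1/4$ we get $\bar M\le C\|f\|_\infty$. Hence $P_1f$ is $C\|f\|_\infty$-Lipschitz on $U_{1/2}$. By uniform approximation, the same holds for bounded uniformly continuous $f$.

Given a solution $u$, let $f$ be its product with a cutoff function which is supported in $U_1$ and equals $1$ near the support of $\chi$. Then $f$ is a stationary viscosity solution of $\partial_tv=\chi^2G(D^2v)$ on $\R^d$. By F1, $P_1f=f$, and (\ref{IE}) follows.
\end{proof}

\section{Necessity of the Rank-One Condition}

In this section $\Gamma$ need not be semialgebraic.

\begin{theorem}\label{main2}
Suppose that (\ref{GE}) holds on $C_{b,Lip}$ for one pair $(\sigma,b)$ satisfying (\textbf{C}), or that (\ref{IE}) holds for all bounded continuous viscosity solutions of $G(D^2u)=0$ in $U_1$. Then $\Gamma$ satisfies (\textbf{R}).
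\end{theorem}

Fix $\gamma\in\Gamma$ with $N=N_\gamma\ne\{0\}$, and write $\pi=\pi_\gamma$. We shall test the estimates on
\[f_\eps(x)=(1-|\pi x|/\eps)^+ .\]

\subsection{Estimates for Barriers}

\begin{lemma}\label{barrier}
Assume (\ref{GE}) for one pair satisfying (\textbf{C}). Let $R\le1$, and let $\Psi\ge0$ be continuous on $\{z\in N:|z|\le R\}$ with $\Psi(0)=0$. Suppose that for every $z$ and every admissible $B$, the process $e^t\Psi(z+\pi B_t)$ is a local submartingale as long as $0<|z+\pi B_t|<R$. Then
\[\Psi(z)\le C\,(\max\Psi)\,|z|/R,\]
with $C$ independent of $\gamma$, $R$ and $\Psi$.
\end{lemma}

\begin{proof}
Parabolic rescaling replaces $(\sigma,b)$ by $(\sigma(\ell\,\cdot),\ell b(\ell\,\cdot))$ and preserves (\ref{GE}) for $t\le1$. As $\ell\to0$, the solutions converge in $L^2$ to $x+\sigma(0)B_t$, uniformly over admissible $B$. After a linear change of variables, we may therefore assume $\sigma=I$ and $b=0$.

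Let $\Lambda=1+\max_{\kappa\in\Gamma}\tr\kappa$ and $t=R^2/(8\Lambda)$. Take $0<|z|<R$ and $\eps<\min\{|z|,R/2\}$. The constant control $\gamma$ shows that $P_tf_\eps(0)=1$. By (\ref{GE}) and F2, there is an admissible $B$ for which $Z=z+\pi B$ satisfies
\[P(|Z_t|\ge\eps)\le1-P_tf_\eps(z)\le C|z|/R .\]
Let $\tau$ be the minimum of $t$ and the first time at which $|Z|\in\{\eps,R\}$. On $\{|Z_\tau|=R\}$, Chebyshev's inequality gives $P(|Z_t|<\eps\,|\,\F_\tau)\le4\Lambda t/R^2=1/2$. Hence $P(|Z_\tau|>\eps)\le2P(|Z_t|\ge\eps)$. By optional stopping,
\[\Psi(z)\le e^t\Big(\max_{|\zeta|\le\eps}\Psi(\zeta)+2C(\max\Psi)|z|/R\Big).\]
Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{subsol}
Let $\xi\in N$ be a unit vector, and let $a>0$ satisfy $a>|\xi\cdot v|$ for all $v\in\mathcal R_\gamma$. There is $A>0$ such that, for every $r\in(0,1)$, the function
\[\Psi_r(z)=(\xi\cdot z)\log\frac1{|z|+r}+a|z|\log\Big(1+\frac{|z|}r\Big)+A|z|\]
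satisfies $\tr[\kappa D^2\Psi_r]\ge0$ on $N\setminus\{0\}$ for all $\kappa\in\mathcal C_\gamma$.
\end{lemma}

\begin{proof}
We may assume $\tr\kappa=1$. Put
\[s=|z|,\qquad\omega=z/s,\qquad\vartheta=\frac s{s+r},\qquad\Delta=1-\omega^\top\kappa\omega\ge0 .\]
For a radial function $\phi(s)$ we have $\tr[\kappa D^2\phi]=\phi''(1-\Delta)+\phi'\Delta/s$. The function $s\log(1+s/r)$ is increasing, with second derivative $(2-\vartheta)/(s+r)$. A direct computation then gives $(s+r)\tr[\kappa D^2\Psi_r]\ge\mathcal Q+A\Delta$, where
\[\mathcal Q=-2\xi^\top\kappa\omega+(\xi\cdot\omega)\big(\vartheta(1-\Delta)-\Delta\big)+a(2-\vartheta)(1-\Delta).\]
If $\Delta=0$, then $\kappa=\omega\omega^\top$. So $\omega\in\mathcal R_\gamma$ and $\mathcal Q=(2-\vartheta)(a-\xi\cdot\omega)>0$.

Both $\mathcal Q$ and $\Delta$ are continuous on the compact set of triples $(\kappa,\omega,\vartheta)$ with $\kappa\in\mathcal C_\gamma$, $\tr\kappa=1$, $|\omega|=1$ and $\vartheta\in[0,1]$. Hence $\mathcal Q+A\Delta\ge0$ for some $A$ independent of $r$.
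\end{proof}

\subsection{Proof of the Necessity}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\xi,a,A$ as in Lemma \ref{subsol}, and let $r<1/2$. Let $m_\eps$ be the maximum of $\Psi_r$ on $\{z\in N:|z|\le\eps\}$. We claim that
\begin{equation}\label{claim}
\Psi_r(r\xi)\le C\,m_1r,
\end{equation}
with $C$ independent of $\gamma,\xi,a,r$. Under (\ref{GE}), this follows from It\^o's formula and Lemma \ref{barrier} applied to $\Psi_r^+$ with $R=1$.

Suppose instead that (\ref{IE}) holds. On $\overline U_1$ set
\[\bar u(x)=1-\big(\Psi_r(\pi x)-m_\eps\big)^+/m_1 .\]
This function equals $1$ where $|\pi x|\le\eps$ and satisfies $f_\eps\le\bar u\le1$. By Lemma \ref{subsol} it is a viscosity supersolution of $G(D^2u)=0$. The function $f_\eps$ is a subsolution, because it is constant along the range of $\gamma$.

There is a continuous solution $u$ with $f_\eps\le u\le\bar u$. If $0\in\Gamma$, then $G\ge0$ and we take $u=\bar u$. If $0\notin\Gamma$, the Dirichlet problem in a ball is solvable for all continuous data and the comparison principle holds \cite{HL09}; we take the solution with boundary data $f_\eps$. In both cases $u(0)=1$, so (\ref{IE}) gives
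\[\big(\Psi_r(r\xi)-m_\eps\big)/m_1\le1-u(r\xi)\le Cr .\]
Letting $\eps\to0$ proves (\ref{claim}).

Now $\Psi_r(r\xi)\ge r\log\frac1{2r}$ and $m_1\le1+A+a\log(1+1/r)$. Divide (\ref{claim}) by $r\log(1/r)$ and let $r\to0$. This gives $a\ge1/C$. Since $a$ was any positive number exceeding all $|\xi\cdot v|$, the compact set $\mathcal R_\gamma$ contains a vector $v$ with $|\xi\cdot v|\ge1/C$. This is (\textbf{R}).
\end{proof}

\subsection{A Set Which Is Not Semialgebraic}

Some restriction on $\Gamma$ is needed in Theorem \ref{main1}, because a rank-one direction may be approached too slowly.

\begin{proposition}
Let $d=2$ and
\[\Gamma=\Big\{\mathrm{diag}(p,q):\ 0\le p\le e^{-1},\ \frac p{\log(1/p)}\le q\le1\Big\},\]
where the quotient is $0$ at $p=0$. Then $\Gamma$ is compact and convex and satisfies (\textbf{R}), but (\ref{GE}) fails for every pair satisfying (\textbf{C}).
\end{proposition}

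\begin{proof}
The function $p/\log(1/p)$ is convex. The singular elements of $\Gamma$ are $\mathrm{diag}(0,q)$. For $q>0$ we have $\mathcal R_\gamma=\{\pm e_1\}$, and $\mathcal R_0=\{\pm e_1,\pm e_2\}$. So (\textbf{R}) holds.

Take $\gamma=0$ and $R=e^{-1}$. Write $s=|z|$, $\omega=z/s$ and $\ell=\log(1/s)\ge1$, and put
\[\Psi(z)=|z_1|\log\ell+7s .\]
The function $s\mapsto\log\ell$ is nonnegative and convex, with derivative $-1/(s\ell)$. Hence, for $z_1\ne0$,
\[\partial_{11}\Psi\ge-\frac3{s\ell}+\frac{7\omega_2^2}s,\qquad\partial_{22}\Psi\ge\frac{6\omega_1^2}s .\]
Let $\mathrm{diag}(p,q)\in\Gamma$. If $p\ge s^2$, then $q\ge p/(2\ell)$, and so $p\,\partial_{11}\Psi+q\,\partial_{22}\Psi\ge0$. If $p<s^2$, this expression is at least $-3s\ge-\Psi$. In the It\^o--Tanaka formula, the local time on $\{z_1=0\}$ contributes a nondecreasing term. Thus $\Psi$ satisfies the assumption of Lemma \ref{barrier}. But $\Psi(se_1)/s\to\infty$ as $s\to0$, so (\ref{GE}) cannot hold.
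\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
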